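\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\smsh}{\wedge}
\newcommand{\spc}[2][k]{\underline{#2}_{#1}}
\newcommand{\rc}[1]{\widetilde{#1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ltn}{L_{T(n)}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\thethm}{\Alph{thm}}
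\numberwithin{equation}{section}

\begin{document}

\title{The Loop Height of a Cohomology Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how often an unstable cohomology operation must be looped
before it becomes stable.  For any \(p\)-local target theory, and
uniformly over all source theories, the answer is given by the smallest
lens space on which the target theory splits the Kahn-Priddy map.  For
the Morava K-theory \(K(n)\), at any prime, it is exactly
\(2(p^n-1)/(p-1)+1\).  This replaces the hypotheses of a theorem of
Stacey and Whitehouse by a necessary and sufficient condition.  The same
number of loops computes the Morava K-theory of the Bousfield-Kuhn
functor of an arbitrary space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let \(F^*(-)\) and \(E^*(-)\) be cohomology theories, the \emph{source}
and the \emph{target}, represented by spectra \(F\) and \(E\) with spaces
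\(\spc{F}\) and \(\spc{E}\).  We compare two kinds of operation between
them.
\begin{enumerate}
\item A stable operation of degree \(l\) is a map of spectra \(F \to
\Sigma^l E\).  These form a group \(\m{S}^l(F,E)\).

\item An unstable operation \(F^k(-) \to E^{k+l}(-)\) is a map of spaces
\(\spc{F} \to \spc[k+l]{E}\).  These form a group
\(\m{U}_k^{k+l}(F,E)\).
\end{enumerate}
A stable operation restricts to an unstable one for each \(k\).  An
unstable operation \(r\) can be looped, after subtracting a constant, to
give \(\Omega r \in \m{U}_{k-1}^{k+l-1}(F,E)\).

Stacey and Whitehouse \cite{sw} studied the case in which both theories
are commutative, multiplicative, and complex orientable.  They assume that
\(E^*\) has characteristic \(p\), that its formal group law has finite
height \(n\) with \(v_n\) invertible, and that operations are dual to
co-operations.  They prove that restriction then has a left-inverse
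\(\Delta^\infty\), and that the stable operations are precisely the
\(h\)-fold loops, for some \(h \le 2\frac{p^n-1}{p-1}+1\).  Their proof
compares the \(p\)-series of the two theories, and so needs an orientation
of the source as well as of the target.

We shall find all \(p\)-local targets for which such a theorem holds, and
the best value of \(h\) for each of them, with no condition on the source.
We allow operations to depend on a parameter spectrum \(Y\); that is, we
consider the function spectra \(E^Y\) along with \(E\).  Say that \(E\)
has \emph{loop height at most \(h\)} if the following hold for all spectra
\(F\) and \(Y\) and all \(k, l \in \Z\).
\begin{enumerate}
\item[(a)] The restriction map \(\m{S}^l(F,E^Y) \to
\m{U}_k^{k+l}(F,E^Y)\) is injective.

\item[(b)] Its image is the image of \(\Omega^h \co
\m{U}_{k+h}^{k+h+l}(F,E^Y) \to \m{U}_k^{k+l}(F,E^Y)\).
\end{enumerate}
In other words, every \(h\)-fold loop map is an infinite loop map in
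exactly one way.  The \emph{loop height} is the least such \(h \ge 1\), or
infinity.  The name is adapted from \cite{sw}, where it denotes an
invariant of a pair of oriented theories.

Fix a prime \(p\).  Let \(V\) be the reduced regular real representation
of the cyclic group \(C_p\), and let \(L_h = S(hV)/C_p\).  This is a lens
space of dimension \(h(p-1)-1\); for \(p = 2\) it is \(\RP^{h-1}\).  The
reduced transfer of the covering \(S(hV) \to L_h\) is the Kahn-Priddy map
\[
  \lambda_h \co \Sigma^\infty L_h \to S.
\]

\begin{thm}
\label{th:main}
Let \(E\) be any \(p\)-local spectrum and let \(h \ge 1\).  The following
are equivalent.
\begin{enumerate}
\item \(E\) has loop height at most \(h\).
\item The map \(1 \smsh \lambda_h \co E \smsh \Sigma^\infty L_h \to E\)
has a section.
\end{enumerate}
When they hold, there is for every spectrum \(F\) and all \(k,l \in \Z\) a
map
\[
  \Delta^\infty \co \m{U}_k^{k+l}(F,E) \to \m{S}^l(F,E),
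\]
left-inverse to restriction.  It sends \(r\) to the unique stable
operation having \(\Omega^h r\) as a component.
\end{thm}

For an oriented target the second condition can be read off from the
\(p\)-series \([p](x) \in E^*[\![x]\!]\).

\begin{cor}
\label{cor:oriented}
Let \(E\) be a non-trivial \(p\)-local complex oriented ring spectrum.
Its loop height is finite if and only if \(p\) is nilpotent in \(E^*\) and
some power of \(x\) is a multiple of \([p](x)\).  If \(x^d\) is the least
such power then the loop height is exactly
\[
  h = 2\,\frac{d-1}{p-1} + 1,
\]
and some \((h-1)\)-fold loop operation from stable cohomotopy to
\(E^*(-)\) itself is not stable.

In particular, at every prime, \(K(n)\) has loop height
\(2\frac{p^n-1}{p-1}+1\), as does every target considered in \cite{sw}.
The loop height of \(KU/p^r\) is \(2r+1\).
\end{cor}

Thus the bound of Stacey and Whitehouse holds for every source spectrum,
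needs no duality hypothesis, and cannot be lowered.  For oriented targets
the parameter \(Y\) plays no part in the lower bound.  For a general
spectrum \(E\) we use \(Y\) in proving that the first condition of
theorem~\ref{th:main} implies the second, and we do not know whether it
can be avoided there.

For the Morava K-theories we can go further and replace \(\spc{F}\) by an
arbitrary space.  Let \(\Phi_n\) be the Bousfield-Kuhn functor.

\begin{thm}
\label{th:spaces}
Let \(n \ge 1\) and \(h = 2\frac{p^n-1}{p-1}+1\).  For every based space
\(X\) the following hold.
\begin{enumerate}
\item \(K(n)_*(\Phi_n X)\) is naturally isomorphic to the image of the
iterated homology suspension
\[
  \rc{K}(n)_{*-2h}(\Omega^{2h} X) \to \rc{K}(n)_{*-h}(\Omega^h X).
\]
\item If \(f \co X \to \spc[l]{K(n)}\) is a based map and some iterated
loop of \(f\) is null, then \(\Omega^h f\) is null.
\end{enumerate}
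The second statement is false with \(h-1\) in place of \(h\).
\end{thm}

The plan of the paper is the following.  Section~\ref{sec:ingredients}
collects notation and the results that we quote.  In
section~\ref{sec:transfer} we turn the condition on \(\lambda_h\) into the
vanishing of an Euler class, and use it to control suspension on the
co-operations of the sphere spectrum.  Section~\ref{sec:splitting}
constructs an idempotent co-operation; the central result there is
proposition~\ref{prop:w}.  Theorem~\ref{th:main} and
corollary~\ref{cor:oriented} are proved in section~\ref{sec:maps}, and a
more general form of theorem~\ref{th:spaces} in section~\ref{sec:bk}.

Several of the ideas come from earlier work.  Splitting co-operations by
an idempotent divisible by the suspension element is the method of
\cite{sw}, and of Kashiwabara, Strickland, and Turner \cite{kst} for
\(BP\).  For a \(T(n)\)-local target, the existence of a left-inverse to
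restriction for all sources is due to Bousfield and Kuhn
\cite{ab87,nk89,ab01,nk08}.  The link between sections of the transfer and
the vanishing of Tate spectra is from Kuhn \cite{nk04} and Clausen and
Mathew \cite{cm}, whose argument we adapt in proposition~\ref{prop:euler};
see also \cite{mnn}.  After smashing with a telescope, suspension on
extended powers is known to be uniformly nilpotent by a lemma of Mathew in
\cite[appendix B]{gh}.  For such targets one can also extract some bound
on the number of loops from the construction of \(\Phi_n\) in \cite{nk08};
it depends on the dimension of a complex with an unstable \(v_n\)
self-map.  Euler classes are used in \cite{bhk} to compute the Morava
\(E\)-theory of iterated loop spaces in weight \(p\).  What we add is the
exact number of loops, the converse, the removal of any locality
assumption, and the sharp statement for arbitrary spaces.

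We end with some conventions.  Functors and natural transformations are
homotopy coherent, limits and colimits are homotopy limits and colimits,
and equality of maps means homotopy.  A ring spectrum is associative and
unital up to homotopy and need not be commutative; modules are also taken
up to homotopy.  A complex orientation of a ring spectrum is a homotopy
central ring map from \(MU\).  This covers the commutative case, and also
\(K(n)\) and \(KU/p^r\) at all primes \cite{ns}.  Homology has its usual
grading.

\section{Ingredients}
\label{sec:ingredients}

\subsection{Operations and Co-operations}

For a spectrum \(F\) and \(k \in \Z\), put
\[
  A_k F = \Sigma^{-k} \Sigma^\infty \spc{F}.
\]
The structure maps of \(F\) give \emph{suspension} maps \(\sigma \co A_k F
\to A_{k+1} F\).  The counit gives \emph{stabilisation} maps \(\epsilon
\co A_k F \to F\) with \(\epsilon \sigma = \epsilon\), and these exhibit
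\(F\) as \(\colim_k A_k F\).

Each unstable operation is the sum of a constant and a based operation.
Looping and \(\Delta^\infty\) ignore the constant, so from now on all
operations are based.  The based operations in \(\m{U}_k^{k+l}(F,E)\) form
the group \(E^l(A_k F)\).  In these terms looping is \(\sigma^*\) and
restriction is \(\epsilon^*\).

\paragraph{The Circle Product.}

For the sphere spectrum we abbreviate \(A_k S\) to \(A_k\), and we write
\(QS^k\) for \(\spc{S}\) even when \(k < 0\).  Since \(A_k F = S^{-k}
\smsh \Sigma^\infty \map(S^{-k},F)\), the smash product of maps gives
associative and unital pairings
\[
  A_k F \smsh A_j \to A_{k+j} F,
\]
compatible with \(\epsilon\).  This is the circle product of
\cite{rw,bjw}.  The inclusion \(S^1 \to QS^1\) defines \(e \co S \to
A_1\), and \(\sigma\) is right multiplication by \(e\).

Left and right multiplication by \(e\) agree as maps \(A_k \to A_{k+1}\).
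Indeed, they differ by the automorphism induced by a self-map of
\(S^{-k} \smsh S^{-1}\) of degree \((-1)^k\), which we may take to act on
the factor \(S^{-1}\).  The degree \(-1\) map acts on \(A_1 = S^{-1} \smsh
\Sigma^\infty QS^1\) through both factors, each of which changes the sign
of \(e\), so it fixes \(e\).

For a ring spectrum \(R\) we therefore have a graded ring of co-operations
\[
  \m{H} = \bigoplus_{k \in \Z} \m{H}_k, \qquad \m{H}_k = R_0(A_k) =
  \rc{R}_k(QS^k),
\]
in which \(e \in \m{H}_1\) is central.  Stabilisation is a ring map
\(\epsilon \co \m{H} \to \pi_0 R\) with \(\epsilon(e) = 1\).  It
identifies \(\pi_0 R\) with the degree zero part of \(\m{H}[e^{-1}]\).

\paragraph{The Action on Operations.}

Let \(E\) be a left \(R\)-module.  For \(y \in \m{H}_j\) and \(r \in
E^l(A_{k+j}F)\), define \(y \cdot r \in E^l(A_k F)\) as the composite
\[
  A_k F \xrightarrow{y} R \smsh A_k F \smsh A_j \to R \smsh A_{k+j} F
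  \xrightarrow{1 \smsh r} R \smsh \Sigma^l E \to \Sigma^l E.
\]
This makes \(\bigoplus_k E^l(A_k F)\) a left \(\m{H}\)-module, with \(e
\cdot r = \Omega r\).

\subsection{Extended Powers}

A functor \(G\) from based spaces to spectra is \emph{reduced} if it takes
a point to zero.  It then has maps
\begin{equation}
\label{eq:assembly}
  G(X) \smsh \map_*(X,X') \to G(X'),
\end{equation}
and in particular assembly maps \(\Sigma^h G(X) \to G(\Sigma^h X)\).  All
of these are natural in \(G\).

Let \(D_m X = (\Sigma^\infty X^{\smsh m})_{h\Sigma_m}\), and let \(V_m\) be
the reduced permutation representation of \(\Sigma_m\) over the reals.
Thus \(V_p\) restricts to \(V\) on \(C_p\).  The assembly map \(\Sigma^h
D_m X \to D_m \Sigma^h X\) is obtained from the inclusion \(S^0 \to
S^{hV_m}\) by smashing with \(\Sigma^h X^{\smsh m}\) and taking homotopy
orbits.

Let \(CX\) be the free \(E_\infty\)-space on the based space \(X\).  Then
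\(\Sigma^\infty CX_+\) is the free commutative algebra on \(\Sigma^\infty
X\), and the group completion \(CX \to QX\) gives a natural map
\begin{equation}
\label{eq:snaith}
  \theta \co \bigvee_{m \ge 1} D_m X \simeq \Sigma^\infty CX \to
  \Sigma^\infty QX.
\end{equation}
For connected \(X\) it is an equivalence, the Snaith splitting; see
\cite[\S 2.1]{nk06}.  Being natural, \(\theta\) commutes with assembly,
which on the right-hand side is a shift of \(\sigma\).  On \(D_1 X\) it is
induced by \(X \to QX\).  The composite \(\epsilon\theta\) is the
projection to \(D_1 X\), because on \(D_m X\) it factors through
\(\colim_k \Sigma^{-k} D_m \Sigma^k X\), which is trivial for \(m \ge 2\).

\subsection{Transfers}

The \(p\)-fold covering \(B\Sigma_{p-1} \to B\Sigma_p\) has a transfer
\(c \co \Sigma^\infty B\Sigma_{p+} \to S\), whose reduced part we call
\(\lambda \co \Sigma^\infty B\Sigma_p \to S\).  Along \(L_h \to BC_p \to
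B\Sigma_p\) these restrict to the transfer \(c_h\) of \(S(hV) \to L_h\)
and to \(\lambda_h\).  With respect to \(\Sigma^\infty L_{h+} \simeq S
\vee \Sigma^\infty L_h\) we have \(c_h = (p,\lambda_h)\).

We shall often use that a finite covering of degree prime to \(p\) is
stably split surjective at \(p\).  We also need the Kahn-Priddy theorem
\cite{kp}: the map \(QB\Sigma_p \to Q_0 S^0\) induced by \(\lambda\) has a
section after localising at \(p\).

\subsection{Chromatic Localisations}

Write \(T(n)\) for the telescope of a \(v_n\) self-map of a finite
spectrum of type \(n\), and \(L_n^f\) for localisation at \(T(0) \vee
\dots \vee T(n)\).  We use the following facts about \(p\)-local spectra;
see \cite{hs,ab01,nk08}.
\begin{enumerate}
\item \(L_n^f\) is smashing and \(L_0^f\) is rationalisation.  A spectrum
is \(L_n^f\)-local if its smash product with a finite spectrum of type
\(n+1\) is trivial.

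\item For \(n \ge 1\), \(L_n^f W\) is naturally the pull-back of
\[
  \ltn W \to L_{n-1}^f \ltn W \leftarrow L_{n-1}^f W.
\]

\item A ring spectrum that is \(K(n)\)-acyclic for all \(0 \le n \le
\infty\) is trivial.  This is a case of the nilpotence theorem
\cite[theorem 3]{hs}.

\item For \(n \ge 1\) there is a functor \(\Phi_n\) from based spaces to
\(T(n)\)-local spectra with \(\Phi_n \Omega^\infty \simeq \ltn\).  It
preserves finite limits, and it inverts exactly the maps that are
isomorphisms on \(v_n\)-periodic homotopy groups.
\end{enumerate}
Applying \(\Phi_n\) to \(X \to QX\) gives a natural map
\[
  \eta_X \co \Phi_n X \to \ltn \Sigma^\infty X.
\]
When \(X = \Omega^\infty F\) this is a section of \(\ltn \epsilon\).
Hence \(\epsilon \co A_k F \to F\) has a \(T(n)\)-local section for every
\(k\).

\section{Analysing the Transfer}
\label{sec:transfer}

\begin{defn}
A \(p\)-local ring spectrum \(R\) is \emph{\(h\)-split} if the image of
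\({\lambda_h}_* \co \rc{R}_0(L_h) \to \pi_0 R\) contains \(1\).
\end{defn}

This is equivalent to \(R \smsh \lambda_h\) having a section.  Now let
\(E\) be any \(p\)-local spectrum and let \(R = E^E\) be its endomorphism
ring spectrum.  As \(L_h\) is finite,
\[
  \rc{R}_0(L_h) \cong [E, E \smsh L_h] \cong [E^{L_h}, E].
\]
So the following three statements are equivalent: \(E \smsh \lambda_h\)
has a section; \(\lambda_h^* \co E \to E^{L_h}\) has a left-inverse; and
\(E^E\) is \(h\)-split.

\subsection{Euler Classes}

Let \(a_h \in \pi_0 (R \smsh S^{hV})^{hC_p}\) be the Euler class, given by
the inclusion \(S^0 \to S^{hV}\) and the unit of \(R\).  It vanishes
precisely when \(S^0 \to R \smsh S^{hV}\) is null as a map of spectra with
\(C_p\)-action, in the Borel sense.

\begin{proposition}
\label{prop:euler}
A \(p\)-local ring spectrum \(R\) is \(h\)-split if and only if \(p\) is
nilpotent in \(\pi_0 R\) and \(a_h = 0\).
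\end{proposition}

\begin{proof}
Smash the cofibre sequence \(S(hV)_+ \to S^0 \to S^{hV}\) with \(R\) and
take homotopy fixed points.  Since \(S(hV)\) is a finite free complex, the
norm identifies the first term with \(R \smsh L_{h+}\).  We obtain an
exact sequence
\[
  R_0(L_h) \xrightarrow{N} R^0(BC_p) \xrightarrow{\cdot a_h}
  \pi_0 (R \smsh S^{hV})^{hC_p},
\]
in which \(N\) followed by restriction to a point is \({c_h}_*\).  An
element of \(R^0(BC_p)\) that restricts to \(1\) on a point is a unit, as
multiplication by it is a fibrewise equivalence.  Therefore \(a_h = 0\) if
and only if \(1\) is in the image of \({c_h}_*\).

If \(R\) is \(h\)-split it follows that \(a_h = 0\).  Moreover
\(\lambda_h\) has finite order, \(L_h\) being finite and connected, so
\(p\) is nilpotent in \(\pi_0 R\).  Conversely, if \(a_h = 0\) then \(1 =
pu + {\lambda_h}_* z\) for some \(u \in \pi_0 R\) and \(z \in
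\rc{R}_0(L_h)\).  If \(p\) is nilpotent then \({\lambda_h}_* z\) is a
unit, and we can rescale \(z\).
\end{proof}

One Euler class controls all of the extended powers.

\begin{lemma}
\label{lem:powers}
Let \(R\) be \(h\)-split and \(m \ge 2\).  Then the assembly map
\(\Sigma^h D_m X \to D_m \Sigma^h X\) is null after smashing with \(R\).
\end{lemma}

\begin{proof}
Let \(P\) be a Sylow \(p\)-subgroup of \(\Sigma_m\).  Homotopy orbits for
\(P\) split surjectively onto those for \(\Sigma_m\) at \(p\).  So it
suffices to show that \(S^0 \to R \smsh S^{hV_m}\) is null as a map of
spectra with \(P\)-action.

If \(P\) is not transitive on \(\{1,\dots,m\}\) then it fixes a non-zero
vector of \(V_m\), and \(S^0 \to S^{hV_m}\) is already null.  Otherwise
\(m\) is a power of \(p\) and \(P\) is an iterated wreath product.  It
then permutes \(p\) blocks of equal size through a quotient \(P \to C_p\).
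The vectors of \(V_m\) that are constant on each block form a copy of the
pull-back of \(V\).  Our map therefore factors through the pull-back of
\(S^0 \to R \smsh S^{hV}\), which is null by
proposition~\ref{prop:euler}.
\end{proof}

\subsection{Suspending Co-operations}

\begin{proposition}
\label{prop:kill}
Let \(R\) be \(h\)-split.
\begin{enumerate}
\item The map \(R \smsh \sigma^h \co R \smsh A_1 \to R \smsh A_{h+1}\)
factors through \(R \smsh \epsilon\).

\item If \(y \in \m{H}_0\) and \(\epsilon(y) = 0\) then \(e^h y = 0\).
\end{enumerate}
\end{proposition}

\begin{proof}
By lemma~\ref{lem:powers}, for \(X = S^0\) or \(S^1\) the map \(R \smsh
\sigma^h\theta\) is null on each summand \(D_m X\) with \(m \ge 2\).  It
therefore factors through the projection \(R \smsh \epsilon\theta\).  For
\(X = S^1\) the map \(\theta\) is an equivalence, which proves the first
part.

For the second part it is enough to find \(y'\) in the image of
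\(\theta_*\) with \(e y = e y'\), since then \(\epsilon(y') = 0\) as well.
By the group completion theorem, every class in \(R_0(QS^0)\) is a
translate \(b * [-j]\), under loop addition, of a class \(b\) coming from
\(CS^0\).  The map \(\sigma \co A_0 \to A_1\) is adjoint to the loop map
\(\Omega QS^1 \to \Omega Q(QS^1)\), so it is additive.  Hence
\[
  \sigma_*(b * [-j]) = \sigma_*(b) - j\,b_0\,e,
\]
where \(b_0 \in \pi_0 R\) is the image of \(b\) in the homology of a
point.  Both terms are in the image of \(\sigma_* \theta_*\).
\end{proof}

\subsection{Complex Orientations}

\begin{proposition}
\label{prop:orient}
Let \(R\) be \(p\)-local and complex oriented.  Then \(a_h = 0\) if and
only if \(x^{\lceil h(p-1)/2 \rceil}\) is a multiple of \([p](x)\) in
\(R^*[\![x]\!]\).  If \(R\) is non-trivial and \(x^d\) is the least power
of \(x\) that is a multiple of \([p](x)\), then \(p-1\) divides \(d-1\).
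\end{proposition}

\begin{proof}
By the Gysin sequence, the kernel of \(R^*(\CP^\infty) \to R^*(BC_p)\) is
generated by \([p](x)\).  If \(h(p-1)\) is even then \(hV\) is a sum of
\(h(p-1)/2\) non-trivial complex characters.  Each has Euler class a unit
multiple of \(x\), so the first claim follows from the Thom isomorphism.

There remains the case in which \(p = 2\) and \(h\) is odd.  We have a
fibre sequence
\[
  (R \smsh S^{hV})^{hC_2} \to (R \smsh S^{(h+1)V})^{hC_2} \to R \smsh
  S^{h+1},
\]
whose second map forgets the action.  As \((h+1)V\) is complex, this map
is surjective on homotopy groups by the Thom isomorphism.  The first map
is thus injective, and it sends \(a_h\) to \(a_{h+1}\).  This reduces us
to the even case.

A change of coordinate multiplies \(x\) and \([p](x)\) by units, so for
the last claim we may take a \(p\)-typical coordinate.  Then \([p](x) = x
g(x^{p-1})\) for some series \(g\).  Write \(x^d = f(x)[p](x)\), and let
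\(i\) be the least non-negative residue of \(d-1\) modulo \(p-1\).  We may
discard the terms of \(f\) whose exponents are not congruent to \(i\).
Then \(x^i\) divides \(f\), and minimality of \(d\) gives \(i = 0\).
\end{proof}

\section{Splitting Co-operations}
\label{sec:splitting}

Throughout this section \(R\) is \(h\)-split.  Our aim is to show that
\(e^h\) is divisible by \(e^{h+1}\) in \(\m{H}\).  We first prove a weaker
statement at each height separately, and then patch the heights together.

\subsection{Idempotents}

\begin{defn}
A \(\Z[e]\)-module \(M\) is a \emph{Fitting module} if it is the direct
sum of a submodule on which \(e\) is bijective and a submodule killed by
some power of \(e\).
\end{defn}

\begin{lemma}
\label{lem:idemp}
Suppose that \(e\) is a central element of a ring and that \(e^j =
e^{j+1} w\) for some \(w\).  Then \(s = e^j w^j\) is an idempotent.  For
every module \(M\) we have \(sM = e^j M\), the elements \(e\) and \(w\)
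act on \(sM\) as mutually inverse bijections, and \(e^j\) kills
\((1-s)M\).  In particular \(M\) is a Fitting module.
\end{lemma}

\begin{proof}
Iterating \(e^j = e^j(ew)\) gives \(e^j s = e^j\), and so \(s^2 = w^j e^j
s = s\).  These identities show that \(sM = e^j M\) and that \(e^j(1-s) =
0\).  Both \(e\) and \(w\) preserve \(e^j M\), and \(ew = we\) is the
identity on it.
\end{proof}

\begin{lemma}
\label{lem:five}
If \(M_1 \to M_2 \to M_3 \to M_4 \to M_5\) is an exact sequence of
\(\Z[e]\)-modules and the four outer terms are Fitting modules, then so is
\(M_3\).
\end{lemma}

\begin{proof}
A homomorphism of Fitting modules preserves both summands, so its kernel
and cokernel are Fitting modules.  It remains to consider extensions.  A
module \(M\) is a Fitting module if and only if \(M \to M[e^{-1}]\) is
surjective with kernel killed by some \(e^j\); in that case \(e^j M\) is a
complement to the kernel.  This condition passes to extensions by the
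snake lemma.
\end{proof}

\subsection{Patching the Heights}

\begin{lemma}
\label{lem:bounded}
The spectrum \(R\) is rationally trivial, and there is an \(m\) such that
\(R \smsh W\) is \(L_m^f\)-local for all \(W\).
\end{lemma}

\begin{proof}
The first claim is part of proposition~\ref{prop:euler}.  Choose \(m\)
with \(2(p^{m+1}-1) > \dim L_h\).  For \(m < n \le \infty\) the
Atiyah-Hirzebruch spectral sequence gives \(\rc{K}(n)^0(L_h) = 0\), so
\(K(n) \smsh \lambda_h\) is null.  As \(R \smsh \lambda_h\) has a section,
\(K(n) \smsh R = 0\).

Let \(Z\) be a finite spectrum of type \(m+1\), with dual \(DZ\).  The
ring spectrum \(R \smsh Z \smsh DZ\) is \(K(n)\)-acyclic for all \(0 \le n
\le \infty\), and so is trivial.  Since \(Z\) is a retract of \(Z \smsh DZ
\smsh Z\), we have \(R \smsh Z = 0\).
\end{proof}

\begin{proposition}
\label{prop:w}
There is \(w \in \m{H}_{-1}\) such that \(e^h = e^{h+1} w\).
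\end{proposition}

\begin{proof}
For \(n \ge 1\) consider the graded ring
\[
  \m{H}^{(n)} = \bigoplus_k \pi_0 \ltn(R \smsh A_k),
\]
in which \(e\) is again central.  The \(T(n)\)-local section of \(\epsilon
\co A_{-1} \to S\) gives \(w_n \in \m{H}^{(n)}_{-1}\) with \(\epsilon(w_n)
= 1\).  The element \(e - e^2 w_n\) lies in \(\m{H}^{(n)}_1\) and
stabilises to zero.  The first part of proposition~\ref{prop:kill} is a
factorisation of maps of spectra, so we may localise it.  This gives
\[
  e^{h+1} = e^{h+2} w_n.
\]
By lemma~\ref{lem:idemp}, every \(\m{H}^{(n)}\)-module is a Fitting
module.  This applies, for each \(i\), to
\[
  \bigoplus_k \pi_i \ltn(R \smsh A_k) \quad \text{and} \quad
  \bigoplus_k \pi_i \big(L_{n-1}^f S \smsh \ltn(R \smsh A_k)\big).
\]

Now let \(M(n,i) = \bigoplus_k \pi_i L_n^f(R \smsh A_k)\), with \(e\)
acting by suspension.  We have \(M(0,i) = 0\) by lemma~\ref{lem:bounded}.
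The pull-back square for \(L_n^f\) gives a Mayer-Vietoris sequence of
\(\Z[e]\)-modules.  Its terms are the \(M(n,i)\), the \(M(n-1,i)\), and
the modules just displayed.  By lemma~\ref{lem:five} and induction on
\(n\), every \(M(n,i)\) is a Fitting module.

By lemma~\ref{lem:bounded}, \(\m{H} = M(m,0)\) for some \(m\).  Therefore
\(\m{H} \to \m{H}[e^{-1}]\) is surjective.  In degree \(-1\) this says
that there is \(w \in \m{H}_{-1}\) with \(\epsilon(w) = 1\).

The patching has lost control of the exponent, but we can now recover it.
The element \(1 - ew \in \m{H}_0\) stabilises to zero, so \(e^h(1 - ew) =
0\) by the second part of proposition~\ref{prop:kill}.
\end{proof}

\section{Operations and Maps}
\label{sec:maps}

The ring \(\m{H}\) acts directly on operations, so no duality is needed to
make use of the idempotent \(s = e^h w^h \in \m{H}_0\).

\begin{theorem}
\label{th:opsmaps}
Let \(R\) be \(h\)-split, let \(E\) be an \(R\)-module, and let \(F\) be
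any spectrum.
\begin{enumerate}
\item Restriction \(E^l(F) \to E^l(A_k F)\) is injective, and its image
consists of the \(h\)-fold loops.

\item For each \(r \in E^l(A_k F)\) there is a unique stable operation
\(\Delta^\infty r\) whose component in degree \(k-h\) is \(\Omega^h r\).
The map \(\Delta^\infty\) is left-inverse to restriction.

\item With \(w\) as in proposition~\ref{prop:w}, the components of
\(\Delta^\infty r\) are
\[
  (\Delta^\infty r)_m = w^i \cdot \Omega^j r,
\]
for any \(i \ge 0\) and \(j \ge h\) with \(m - k = i - j\).  In particular
\((\Delta^\infty r)_k = s \cdot r\).
\end{enumerate}
\end{theorem}

\begin{proof}
Apply lemma~\ref{lem:idemp} to the \(\m{H}\)-module \(M = \bigoplus_k
E^l(A_k F)\).  It shows that the tower
\[
  \dots \xrightarrow{\Omega} E^l(A_{k+1} F) \xrightarrow{\Omega}
  E^l(A_k F) \xrightarrow{\Omega} \cdots
\]
is the direct sum of two towers.  The first has terms \(s E^l(A_k F) = \im
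\Omega^h\), and its maps are isomorphisms.  In the second, all \(h\)-fold
composites are zero.  So \(\lim^1\) vanishes for every \(l\), and the
Milnor sequence for \(F = \colim_k A_k F\) shows that restriction is an
isomorphism from \(E^l(F)\) to \(s E^l(A_k F)\).

This proves the first part, and the second follows from it.  For the
third, let \(\rho = \Delta^\infty r\).  Then \(e^i \cdot \rho_m =
\rho_{k-j} = \Omega^j r\), and \(w\) is inverse to \(e\) on \(sM\), which
contains \(\rho_m\).
\end{proof}

The second part shows that \(\Delta^\infty\) does not depend on \(R\) or
on \(w\).  It also shows that \(\Delta^\infty\) respects composition of
based operations whenever the maps involved are defined, because looping
does.

For the converse we isolate one step, which we shall use twice.

\begin{lemma}
\label{lem:test}
Let \(E\) be a spectrum such that every \(h\)-fold loop in \(E^*(A_0)\) is
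the restriction of a stable operation.  Then the zero section
\(\Sigma^\infty B\Sigma_{p+} \to B\Sigma_p^{hV_p}\) of the Thom spectrum
is zero in \(E\)-cohomology.
\end{lemma}

\begin{proof}
The zero section is the assembly map \(D_p S^0 \to \Sigma^{-h} D_p S^h\).
By \eqref{eq:snaith} its target is a summand of \(A_h\), so any class
\(g\) on it extends to a class \(r \in E^*(A_h)\).  The pull-back of \(g\)
to \(D_p S^0\) is the pull-back of \(\Omega^h r\) along \(\theta\).  By
assumption \(\Omega^h r\) factors through \(\epsilon\), and
\(\epsilon\theta\) is null on \(D_p S^0\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main}]
Suppose that \(E \smsh \lambda_h\) has a section.  Then \(R = E^E\) is
\(h\)-split, and every \(E^Y\) is an \(R\)-module.
Theorem~\ref{th:opsmaps} shows that \(E\) has loop height at most \(h\),
and it provides \(\Delta^\infty\).

Conversely, suppose that \(E\) has loop height at most \(h\).  Call a map
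of spectra \(W \to W'\) \emph{faithful} if it is injective in
\(E^Y\)-cohomology for all \(Y\).  This says that \(E^{W'} \to E^W\) is a
monomorphism in the homotopy category of spectra, and such a monomorphism
has a left-inverse.  So we have to show that \(\lambda_h\) is faithful.

By (a), the map \(\epsilon \co A_{-1} \to S\) is faithful.  Since \(A_{-1}
= \Sigma^\infty \Sigma\Omega QS^0\), this map factors through
\(\Sigma^\infty Q_0 S^0 \to S\).  By the Kahn-Priddy theorem the latter
factors \(p\)-locally through \(\lambda\).  Hence \(\lambda\) is faithful.

By (b) and lemma~\ref{lem:test}, the second map of the cofibre sequence
\[
  \Sigma^\infty \big(S(hV_p)_{h\Sigma_p}\big)_+ \to \Sigma^\infty
  B\Sigma_{p+} \to B\Sigma_p^{hV_p}
\]
is zero in \(E^Y\)-cohomology for all \(Y\).  So the first map is
faithful.  Up to homotopy, \(L_h \to S(hV_p)_{h\Sigma_p}\) is a covering
of degree \((p-1)!\), so it too is faithful.  Thus \(\Sigma^\infty L_{h+}
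\to \Sigma^\infty B\Sigma_{p+}\) is faithful, and so is its summand
\(\Sigma^\infty L_h \to \Sigma^\infty B\Sigma_p\).  The composite of this
with \(\lambda\) is \(\lambda_h\).
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:oriented}]
By theorem~\ref{th:main} and propositions~\ref{prop:euler}
and~\ref{prop:orient}, the loop height is at most \(j\) if and only if
\(p\) is nilpotent and \(\lceil j(p-1)/2 \rceil \ge d\).  This inequality
is equivalent to \(j > 2(d-1)/(p-1)\), and the right-hand side is an even
integer.  This gives the formula for \(h\).

As \(h-1\) is even, \((h-1)V_p\) is a complex representation of
\(\Sigma_p\).  The zero section pulls its Thom class back to its Euler
class.  On \(BC_p\) this restricts to a unit multiple of \(x^{d-1}\),
which is not zero.  By lemma~\ref{lem:test}, some \((h-1)\)-fold loop in
\(E^*(A_0)\) is not stable.

For \(K(n)\), and for the targets in \cite{sw}, the \(p\)-series is a unit
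multiple of \(x^{p^n}\), so \(d = p^n\).  For \(KU/p^r\), setting the Bott
element to \(1\), the quotient of the power series ring by \([p](x)/x\) is
\(\Z_p[\zeta_p]/p^r\) with \(x = \zeta_p - 1\).  Here \(x^{p-1}\) is a
unit multiple of \(p\), so \(d - 1 = r(p-1)\).
\end{proof}

\begin{examples}
\upshape
\begin{enumerate}
\item The telescope \(T(n)\), \(n \ge 1\), has finite loop height.  It is
a module over a ring spectrum \(R = v^{-1}(Z \smsh DZ)\) of the same
Bousfield class.  Applying \(\Phi_n\) to the Kahn-Priddy splitting, as in
\cite{cm}, shows that \(1\) is the transfer of a class in
\(\rc{R}_0(BC_p)\).  This class comes from some \(L_h\).

\item If \(E\) has loop height at most \(h\) then so has \(E \smsh W\) for
every spectrum \(W\).  This is immediate from the second condition of
theorem~\ref{th:main}.

\item By corollary~\ref{cor:oriented}, the loop heights of \(H\F_p\), of
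connective Morava K-theory, and of Morava \(E\)-theory are infinite.
\end{enumerate}
\end{examples}

\section{The Bousfield-Kuhn Functor}
\label{sec:bk}

Fix \(n \ge 1\) and write \(\Phi\) for \(\Phi_n\).  If \(E\) is
\(T(n)\)-local then applying \(\Phi\) to an unstable operation gives a
stable one.  This construction commutes with looping and is left-inverse
to restriction.  When \(E\) has finite loop height it therefore agrees
with \(\Delta^\infty\), by the argument used for \(K(n)\) in \cite{sw}.

We now apply \(\Phi\) to arbitrary spaces.  In this section \(R\) is an
\(h\)-split ring spectrum, and \emph{we assume that \(h\) is odd if \(p\)
is odd}.  This costs at most one loop, and costs nothing in the situation
of corollary~\ref{cor:oriented}.  Write \(\hR(W) = \ltn(R \smsh W)\).

Since \(\Phi\) commutes with looping, there are natural maps
\[
  \eta^j_X \co \Phi X \simeq \Sigma^j \Phi \Omega^j X
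  \xrightarrow{\Sigma^j \eta} \ltn \Sigma^\infty \Sigma^j \Omega^j X.
\]
By naturality of \(\eta\) they are compatible with the evaluation maps
\(\ev\).  In particular \(\ev \eta^j_X = \eta_X\).

\begin{theorem}
\label{th:bk}
There is a map
\[
  \rho_X \co \hR(\Sigma^\infty \Sigma^h \Omega^h X) \to \hR(\Phi X),
\]
natural in the based space \(X\), such that \(\eta_X \rho_X = \ev\) and
\(\rho_X \eta^h_X\) is an equivalence.
\end{theorem}

The main step is to lift the fundamental class of \(S^h\) to \(\Phi S^h\).
We do so by letting a homology class of \(\Omega^h S^h\) act on the
Goodwillie tower of \(S^h\).  It will act as the identity on the first
layer and nilpotently on the associated graded of the rest.

Let \(B\) be the space of unordered configurations of \(p\) points in
\(\mathbb{R}^h\).  The Pontryagin-Thom construction gives a map \(B \to
\Omega^h S^h\).  Its stable adjoint \(\Sigma^\infty B_+ \to S\) is the
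pull-back of \(c\) along \(B \to B\Sigma_p\), and we call it \(c\) as
well.

\begin{lemma}
\label{lem:z}
There is \(z \in R_0(B)\) with \(\langle c^m, z \rangle = p^{m-1}\) for
all \(m \ge 1\).
\end{lemma}

\begin{proof}
We claim that the cofibre of \(B \to B\Sigma_p\) has no mod \(p\) homology
in degrees up to \(h(p-1)-1\).  For \(p = 2\) this is clear, as \(B \simeq
\RP^{h-1}\).  For \(p\) and \(h\) odd, Cohen \cite[III, theorem 5.2]{clm}
shows that \(H^*(B;\F_p)\) is the quotient of \(H^*(B\Sigma_p;\F_p)\) by
the classes of degree greater than \((h-1)(p-1)\).  The cohomology of
\(B\Sigma_p\) lies in degrees congruent to \(0\) or \(-1\) modulo
\(2(p-1)\).  So the first class that is lost has degree \((h+1)(p-1)-1\),
which proves the claim.

As \(L_h\) has dimension \(h(p-1)-1\), the map \(\Sigma^\infty L_{h+} \to
\Sigma^\infty B\Sigma_{p+}\) lifts \(p\)-locally to \(\Sigma^\infty B_+\).
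Since \(R\) is \(h\)-split, we obtain \(z\) with \(\langle c,z \rangle =
1\).

Finally, \(c^2 = pc\) in the \(p\)-local stable cohomotopy of
\(B\Sigma_p\).  This can be checked on \(BC_p\), where it is the relation
\([C_p]^2 = p[C_p]\) in the Burnside ring.
\end{proof}

\begin{proposition}
\label{prop:sphere}
The fundamental class \(\iota \in \pi_h \hR(S^h)\) is the image under
\(\eta\) of a class \(\alpha \in \pi_h \hR(\Phi S^h)\).
\end{proposition}

\begin{proof}
Let \(G\) be a reduced functor from finite based complexes to spectra.
The map \(B \to \Omega^h S^h\) and \eqref{eq:assembly} give an action
\(B_+ \smsh G(S^h) \to G(S^h)\).  Using \(z\) we define
\[
  \zeta_G \co R \smsh G(S^h) \xrightarrow{z} R \smsh R \smsh B_+ \smsh
  G(S^h) \to R \smsh G(S^h).
\]
This is a natural endomorphism of a colimit-preserving functor of \(G\).
It induces an endomorphism of \(\hR(G(S^h))\).  Say that \(G\) is
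\emph{negligible} if \(1 - \zeta_G\) is an equivalence on \(\hR(G(S^h))\).
Negligible functors are closed under colimits, extensions, and
\(T(n)\)-localisation.

Suppose that \(G(X) = W \smsh X^{\smsh m}\) for a spectrum \(W\).  Then
\(B\) acts through its \(m\)-fold diagonal, so \(\zeta_G\) is
multiplication by \(\langle c^m,z \rangle = p^{m-1}\).  Hence \(\zeta_G =
1\) if \(m = 1\), and \(G\) is negligible if \(m \ge 2\).  It follows that
\(X \mapsto (W \smsh X^{\smsh m})_{h\Sigma_m}\) is negligible for \(m \ge
2\) and any action of \(\Sigma_m\) on \(W\).

Let \(P_m\) be the Goodwillie tower of the identity functor of based
spaces \cite{tg}.  We have \(P_1 = Q\), and the fibre of \(P_m X \to
P_{m-1} X\) is naturally of the form \(\Omega^\infty (\partial_m \smsh
X^{\smsh m})_{h\Sigma_m}\).  As \(\Phi\) preserves fibre sequences, the
fibre of \(\Phi P_m \to \Phi P_1\) is negligible for every \(m\).  Arone
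and Mahowald \cite{am} prove that \(S^h \to P_m S^h\) is an isomorphism on
\(v_n\)-periodic homotopy groups for \(m \ge 2p^n\).  Therefore the fibre
\(N\) of \(\eta \co \Phi \to \Phi P_1\) is negligible.

The obstruction to lifting \(\iota\) is its boundary \(\partial\iota \in
\pi_{h-1} \hR(N(S^h))\).  By naturality,
\[
  (1 - \zeta)\,\partial\iota = \partial\,(1 - \zeta)\iota = 0.
\]
As \(N\) is negligible, \(\partial\iota = 0\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:bk}]
Using multiplication by \(\alpha\), and then \eqref{eq:assembly} for the
functor \(\Phi\), define
\[
  \rho_X \co \hR(S^h \smsh \Sigma^\infty \Omega^h X) \to
  \hR(\Phi S^h \smsh \Omega^h X) \to \hR(\Phi X).
\]
The map \eqref{eq:assembly} is natural with respect to \(\eta\), and for
the functor \(\Sigma^\infty\) it is evaluation.  Since \(\eta\) sends
\(\alpha\) to \(\iota\), we obtain \(\eta_X \rho_X = \ev\).

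Let \(\kappa_X = \rho_X \eta^h_X\).  This is a natural endomorphism of the
functor \(X \mapsto \hR(\Phi X)\), and \(\eta_X \kappa_X = \ev \eta^h_X =
\eta_X\).  If \(X\) is an infinite loop space then \(\eta_X\) has a
left-inverse, so \(\kappa_X = 1\).

For general \(X\), choose a finite complex \(Z\) of type \(n\) with a
\(v_n\) self-map \(v \co \Sigma^t Z \to Z\).  Consider the map
\[
  \map_*(Z,X) \to \colim_i \map_*(\Sigma^{it} Z, X).
\]
Its target is equivalent to its own \(t\)-fold loop space, and so is an
infinite loop space.  Each map in the colimit is a \(\Phi\)-equivalence,
because \(\Phi \map_*(Z,X) \simeq (\Phi X)^Z\) and \(v\) is a
\(T(n)\)-equivalence.  Periodic homotopy groups commute with sequential
colimits, so the displayed map is a \(\Phi\)-equivalence.  Hence
\(\kappa\) is an equivalence at \(\map_*(Z,X)\).

The functor \(\hR(\Phi(-))\) preserves finite limits, so \(\kappa\) at
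\(\map_*(Z,X)\) is the map \((\kappa_X)^Z\).  A map of \(T(n)\)-local
spectra is an equivalence if it becomes one on applying \((-)^Z\).  Thus
\(\kappa_X\) is an equivalence.
\end{proof}

\begin{corollary}
\label{cor:spaces}
Let \(X\) be a based space.
\begin{enumerate}
\item The map \(\eta^h_X\) identifies \(\pi_* \hR(\Phi X)\) with the image
of
\[
  \ev_* \co \pi_* \hR(\Sigma^\infty \Sigma^{2h} \Omega^{2h} X) \to
  \pi_* \hR(\Sigma^\infty \Sigma^h \Omega^h X).
\]

\item Let \(E\) be a \(T(n)\)-local \(R\)-module and \(f \co X \to
\spc[l]{E}\) a based map.  The following are equivalent: \(\Omega^h f\) is
null; some \(\Omega^j f\) is null; \(\Phi f\) is null.
\end{enumerate}
\end{corollary}

\begin{proof}
By theorem~\ref{th:bk}, \(\eta^h_X\) is injective on homotopy groups.  It
factors through \(\ev\) by way of \(\eta^{2h}_X\).  Conversely, \(\ev\)
factors through \(\eta^h_X\), by the theorem applied to \(\Omega^h X\).
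So the two maps have the same image.

For the second part, if some \(\Omega^j f\) is null then so is \(\Phi f\),
since \(\Phi\) commutes with looping.  Suppose that \(\Phi f\) is null.
The module structure extends \(f\) to \(\hat{f} \co \hR(\Sigma^\infty X)
\to \Sigma^l E\), and \(\hat{f} \eta_X\) is the corresponding extension of
\(\Phi f\), which is null.  Then \(\hat{f} \ev = \hat{f} \eta_X \rho_X =
0\).  So \(f\) is null on \(\Sigma^h \Omega^h X\), which says that
\(\Omega^h f\) is null.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:spaces}]
The number \(h = 2\frac{p^n-1}{p-1}+1\) is odd, and \(K(n)\) is
\(h\)-split by propositions~\ref{prop:euler} and~\ref{prop:orient}.  Every
\(K(n)\)-module is \(T(n)\)-local, so both statements follow from
corollary~\ref{cor:spaces}.

For sharpness, corollary~\ref{cor:oriented} provides a based map \(r \co
QS^{h-1} \to \spc[l]{K(n)}\) such that \(\Omega^{h-1} r\) is not stable.
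Let \(f = r - (\Delta^\infty r)_{h-1}\).  Then \(\Omega^h f\) is null but
\(\Omega^{h-1} f\) is not.
\end{proof}

\end{document}
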